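\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\rest}{\mathbin{\llcorner}}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{A short proof of partial regularity for\\ mass-minimizing rectifiable sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B\to M$ be a fiber bundle whose total space is a compact Riemannian manifold. A rectifiable section is an integral cycle in $B$ which covers $M$ once and nowhere reverses orientation. We give a short, direct proof of the partial regularity theorem of Johnson and Smith for these currents, in a slightly stronger form.
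\begin{thm*}
Each homology class of sections contains a rectifiable section of least mass, and every such minimizer is a $C^1$ graph over an open subset of $M$ of full measure.
\end{thm*}
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 49Q15, 49Q20, 49N60, 53C42.

\section*{Introduction}

H. Gluck and W. Ziller \cite{GZ} measured a unit vector field by the volume of its image in the unit tangent bundle, and showed that the Hopf fields have least volume on $S^3$. The same problem can be posed for sections of any bundle with compact fiber. A minimizing sequence may then develop vertical pieces, so the problem is set in a class of currents, the \emph{rectifiable sections}. The theorem of D. L. Johnson and P. Smith \cite{JS} states that each homology class of sections has a minimizer which is a $C^1$ graph over an open, dense subset of the base.

The regularity theory of area-minimizing currents does not apply as it stands, because its comparison surfaces need not be sections. The constraint is a real one: for Euclidean fibers, C. Mooney and O. Savin \cite{MS} have constructed minimizers with vertical pieces which are not minimal surfaces. The method of \cite{JS} is to replace the constraint by a penalty term, and to carry a monotonicity formula and Bombieri's program \cite{Bombieri} through the resulting limit. It concerns only those minimizers which are limits of penalty minimizers, and the regularity of the others is left open in \cite{JS3}.

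The proof given here works with an arbitrary minimizer, and rests on one observation. If $M$ has dimension $n$, then \emph{any} $n$-current lying over an $(n-1)$-sphere in $M$ is vertical, so it cannot violate the constraint. We may therefore replace the minimizer over a ball by a Lipschitz section, and close the gap by an isoperimetric filling over the boundary sphere. The filling costs much less than the excess. A single comparison of this kind shows both that the blow-up solves a linear system and that the convergence to it is strong, and decay of the excess follows. We need no penalty functional, monotonicity formula, lower density bound, height bound or first variation of mass, and the current is never confined to a chart of the fiber. No regularity theorem for currents or varifolds is quoted.

The scheme of excess decay by blow-up is due to De Giorgi \cite{DG} and Almgren \cite{Almgren}; see also Schoen and Simon \cite{SS}. Truncation by the maximal function of the excess, and the patching of a competitor along a good slice, follow the treatment of unconstrained minimizers by De Lellis and Spadaro \cite{DS1,DS2}. Lemma \ref{lem:carrier} is the structure theorem for the Cartesian currents of Giaquinta, Modica and Sou\v{c}ek \cite{GMSbook}. Those authors have also studied partial regularity of minimizing Cartesian currents \cite{GMS}. We have not been able to compare that paper in detail, and claim no priority over it for any single step.

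We prove the following statement. It contains the main theorem of \cite{JS}, since a Sasaki metric is a Riemannian metric and a set of full measure is dense.

\begin{thm}\label{thm:main}
Let $\pi:B\to M$ be a fiber bundle with compact fiber over a compact manifold, and give $B$ any Riemannian metric. In every homology class of sections there is a mass-minimizing rectifiable section. For every such minimizer $T$ there is an open set $U\subset M$, whose complement has measure zero, such that $T\rest\pi^{-1}(U)$ is the graph of a $C^1$ section over $U$.
\end{thm}

\section{Definitions}

Manifolds are smooth and without boundary. The base $M$ has dimension $n$ and, as the next definition presupposes, is oriented; $dV$ is a positive volume form on it. For a rectifiable current $T$ we write $\M(T)$, $\|T\|$ and $\vec T$ for the mass, the mass measure and the unit orienting vector. For a Borel set $U\subset M$ we set $T_U:=T\rest\pi^{-1}(U)$.

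\begin{defn}\label{def:section}
A \emph{rectifiable section} is an integral $n$-current $T$ in $B$ such that
\begin{enumerate}
\item $\partial T=0$;
\item $\pi_\#T=[M]$;
\item $T(\phi\,\pi^*dV)\ge0$ for all smooth $\phi\ge0$ on $B$; equivalently, $\langle\pi^*dV,\vec T\rangle\ge0$ holds $\|T\|$-almost everywhere.
\end{enumerate}
These currents form the space $\widetilde\Gamma(B)$ of \cite{JS}. A \emph{homology class of sections} is a class in $H_n(B,\mathbb Z)$ which contains one of them, for instance a smooth graph. We call $T$ \emph{mass-minimizing} if no homologous rectifiable section has smaller mass.
\end{defn}

We embed $B$ in Euclidean space in such a way that $\pi$ becomes linear. Let $g$ be the metric of $B$. Choose a smooth Euclidean embedding $\iota$ of $M$, scaled down until $g-(\iota\circ\pi)^*g_{\rm euc}$ is positive definite. By Nash's theorem \cite{Nash}, this metric is induced by a smooth Euclidean embedding $\jmath$ of $B$. Then $(\iota\circ\pi,\jmath)$ is an isometric embedding of $(B,g)$ in some $\R^{n+m}$, and we identify $B$ with its image.

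Besides the area formula and basic facts on Sobolev and BV functions \cite{EG}, we use four standard results.

\begin{description}
\item[Compactness] \cite[4.2.17]{GMT}. A sequence of integral $n$-cycles in $B$ with bounded masses has a subsequence of the form $T+S_j+\partial Y_j$, where $T$, $S_j$, $Y_j$ are integral currents in $B$, $\partial T=0$, and $\M(S_j)+\M(Y_j)\to0$.

\item[Slicing] \cite[4.2.1, 4.3.6]{GMT}. Let $S$ be a compactly supported, integer-multiplicity rectifiable current in $\R^n\times\R^m$ with no boundary in $\{(x,y):|x|<t\}$, and let $0<t'<t$. For some $\rho\in(t',t)$, the current $\partial(S\rest\{|x|<\rho\})$ is integral and has mass at most $\M(S)/(t-t')$.

\item[Filling] \cite[4.2.9]{GMT}. For each $\lambda>0$ there is a $\delta>0$ with the following property. If $r>0$ and $Z$ is an integral $d$-cycle in $\R^{n+m}$ with $\M(Z)\le\delta r^d$, then $Z=\partial W$ for an integral current $W$ supported within distance $\lambda r$ of $\Supp Z$, with $\M(W)\le\lambda r\,\M(Z)$.

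\item[Linear estimate] \cite[Chapter III]{Giaquinta}. Let $\V\subset\R^m$ be a subspace and $Q$ a quadratic form on $\mathrm{Hom}(\R^n,\V)$ with $L^{-1}|X|^2\le Q(X)\le L|X|^2$. If $h\in W^{1,2}(B_{1/2};\V)$ minimizes $\int Q(Dh)$ for its boundary values, then $h$ is smooth and
\[
|Dh(0)|^2+\sup_{B_{1/4}}|D^2h|^2\le C(n,m,L)\int_{B_{1/2}}|Dh|^2 .
\]
\end{description}

Here $B(x,r)$ denotes an open ball in $\R^n$, and $B_r:=B(0,r)$. The filling statement is the deformation theorem for a grid whose mesh is a small multiple of $\lambda r$: the polyhedral part has less mass than one cell, and so vanishes. For $d=0$ it says only that $Z=0$ when $\M(Z)<1$. Retracting a tubular neighborhood onto $B$, we also obtain a $\delta_0>0$ such that
\begin{equation}\label{eq:small}
\text{every integral $n$-cycle in $B$ of mass at most $\delta_0$ bounds in $B$.}
\end{equation}

\begin{prop}\label{prop:exist}
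Every homology class of sections contains a mass-minimizing rectifiable section.
\end{prop}

\begin{proof}
Apply compactness to a minimizing sequence. The conditions of Definition \ref{def:section} pass to the limit $T$, and mass is lower semicontinuous. The $S_j$ are cycles, which bound for large $j$ by \eqref{eq:small}, so $T$ lies in the given class.
\end{proof}

From now on, $T$ is a fixed mass-minimizing rectifiable section.

\section{The carrier and the excess}

Near any one of its points, $\iota(M)$ is a graph over its tangent plane. Take that oriented plane as the first factor of $\R^{n+m}=\R^n\times\R^m$, and use orthogonal projection onto it as a chart for $M$. Over this chart,
\[
B=\{(x,y):y\in F_x\},\qquad \pi(x,y)=x,
\]
where the $F_x\subset\R^m$ are compact submanifolds depending smoothly on $x$. Let $\Omega$ be a ball with closure in the chart. Finitely many such sets cover $M$, so it is enough to work over $\Omega$.

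Let $R(x,y)$ be the point of $F_x$ nearest to $y$. On a fixed neighborhood of $\pi^{-1}(\overline\Omega)$ in $\R^{n+m}$, the map $R$ is smooth, with bounded first and second derivatives. At a point of $B$, $D_yR$ is the orthogonal projection onto the tangent space of $F_x$. A \emph{Lipschitz section} is a Lipschitz map $v$ with $v(x)\in F_x$, and $G_v$ is its graph, as a current.

Write $J(\xi):=\langle\xi,e_1\wedge\dots\wedge e_n\rangle$ for an $n$-vector $\xi$, so that $J(\vec T)\ge0$. For a linear map $X:\R^n\to\R^m$ and a unit $n$-vector $P$, not necessarily simple, set
\[
\Lambda(X):=\bigwedge_{i=1}^n(e_i+Xe_i),\qquad
\tau(X):=\frac{\Lambda(X)}{|\Lambda(X)|},\qquad
f_P(X):=|\tau(X)-P|^2\,|\Lambda(X)| .
\]
Up to sign, the entries of $X$ are among the components of $\Lambda(X)=\tau(X)/J(\tau(X))$. Thus $\tau$ has a smooth left inverse, defined on $\{J>0\}$. In particular, $\tau$ is bi-Lipschitz on bounded sets.

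\begin{defn}
For a Borel set $U\subset\Omega$, set
\[
\mu(U):=\M(T_U),\qquad \vec\mu(U):=\int_{\pi^{-1}(U)}\vec T\,d\|T\|,
\]
\[
e_P(U):=\int_{\pi^{-1}(U)}|\vec T-P|^2\,d\|T\|=2\mu(U)-2\langle\vec\mu(U),P\rangle .
\]
Since $\pi_\#T=[M]$, the component $J(\vec\mu(U))$ is the Lebesgue measure $|U|$. Hence $\mu(U)\ge|U|$, and for a ball $B(x,r)\subset\Omega$ we may define
\[
P(x,r):=\frac{\vec\mu(B(x,r))}{|\vec\mu(B(x,r))|},\qquad
E(x,r):=r+r^{-n}\min_{|P|=1}e_P(B(x,r)).
\]
The minimum is attained at $P(x,r)$. We call $E(x,r)$ the \emph{excess}; the term $r$ will absorb the curvature of $B$.
\end{defn}

If $J(P)\ge\kappa>0$, then at each point either $J(\vec T)\ge\kappa/2$ or $|\vec T-P|\ge\kappa/2$. Because $J(\vec T)\ge0$, integration gives
\begin{equation}\label{eq:mass}
\mu(U)\le\frac2\kappa\,|U|+\frac4{\kappa^2}\,e_P(U).
\end{equation}

\begin{lem}\label{lem:carrier}
There are a Borel null set $N\subset\Omega$ and a map $u\in BV(\Omega;\R^m)$, the \emph{carrier} of $T$, such that:
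\begin{enumerate}
\item $|Du|\le\mu$, and each $x\notin N$ is a Lebesgue point of $u$ with $u(x)\in F_x$;
\item if a Lipschitz section $w$ equals $u$ on a Borel set $K\subset\Omega\setminus N$, then $T_K=(G_w)_K$, and so $e_P(K)=\int_Kf_P(Dw)$;
\item for almost every $x$, as $r\to0$, $E(x,r)\to0$ and $P(x,r)$ tends to a limit $\xi(x)$ with $J(\xi(x))>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be carried by the rectifiable set $S\subset B$, with positive integer multiplicity $\vartheta$. The Jacobian of $\pi|_S$ is $J(\vec T)$, so for bounded Borel $\phi$ the area formula reads
\[
\int_{\pi^{-1}(\Omega)}\phi\,J(\vec T)\,d\|T\|=\int_\Omega\ \sum_{z\in S\cap\pi^{-1}(x)}\vartheta(z)\phi(z)\,dx .
\]
Taking $\phi=\phi(x)$ and using $\pi_\#T=[M]$, we find that $\sum\vartheta(z)=1$ for almost every $x$. Taking for $\phi$ the indicator function of $\{J(\vec T)=0\}$, we find that almost no fiber meets that subset of $S$. So, off a Borel null set $N$, the set $S\cap\pi^{-1}(x)$ is a single point $(x,u(x))$ of multiplicity one, and $\xi(x):=\vec T(x,u(x))$ has $J(\xi(x))>0$. We add to $N$ the non-Lebesgue points of the bounded measurable map $u$.

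Let $\widehat{dx^i}$ be the product of the $dx^k$ with $k\ne i$, and let $\phi\in C_c^\infty(\Omega)$. Applying $\partial T=0$ to the form $\phi(x)y^a\,\widehat{dx^i}$ gives
\[
\int_\Omega u^a\,\partial_i\phi\,dx=\pm\int_{\pi^{-1}(\Omega)}\phi\,\langle dy^a\wedge\widehat{dx^i},\vec T\rangle\,d\|T\| .
\]
The coefficients on the right are distinct components of a unit vector, which proves (1).

The two currents in (2) are carried by the same set, with multiplicity one. They therefore have the same tangent planes almost everywhere, and both are oriented by the condition $J>0$.

Finally, the area formula shows that $\mu=J(\xi)^{-1}dx$ and $\vec\mu=J(\xi)^{-1}\xi\,dx$ on $\Omega\setminus N$. By differentiation of measures, at almost every $x$,
\[
\frac{\mu(B(x,r))}{|B(x,r)|}\to\frac1{J(\xi(x))},\qquad
\frac{\vec\mu(B(x,r))}{|B(x,r)|}\to\frac{\xi(x)}{J(\xi(x))} .
\]
Since $|\xi(x)|=1$ and $\min_Pe_P(U)=2\mu(U)-2|\vec\mu(U)|$, statement (3) follows.
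\end{proof}

\section{Lipschitz approximation}

Fix $\kappa>0$. Call a ball $B(x,r)\subset\Omega$ \emph{admissible} if $J(P(x,r))\ge\kappa$. From here on, $C$ denotes constants which depend only on $\kappa$, the embedded bundle and the chart.

\begin{lem}\label{lem:lip}
Let $B(x_0,r)$ be admissible, with $\eps^2:=E(x_0,r)$ sufficiently small, and set $U:=B(x_0,r/4)$. There are a Lipschitz section $w$ over $U$, a Borel set $K\subset U$ with $T_K=(G_w)_K$, and a point $b\in U$ at which $w$ is differentiable, such that
\[
\mathrm{Lip}(w)\le C,\qquad \mu(U\setminus K)\le C\eps^2r^n,\qquad \int_U|Dw-Dw(b)|^2\le C\eps^2r^n .
\]
\end{lem}

\begin{proof}
Set $P:=P(x_0,r)$, and define the good set by
\[
K:=\{x\in U\setminus N:\ e_P(B(x,\rho))\le\rho^n\text{ for all }\rho\le r/2\}.
\]
Vitali's covering lemma gives $|U\setminus K|\le Ce_P(B(x_0,r))\le C\eps^2r^n$. The bound on $\mu(U\setminus K)$ then follows from \eqref{eq:mass}, and $|K|\ge|U|/2$ for small $\eps$.

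If $x\in K$ and $\rho\le r/2$, then $|Du|(B(x,\rho))\le\mu(B(x,\rho))\le C\rho^n$, again by \eqref{eq:mass}. By the Poincar\'e inequality, the mean oscillation of $u$ on $B(x,\rho)$ is at most $C\rho$. Summing over the radii $2^{-k}\rho$, we see that the mean of $|u-u(x)|$ on $B(x,\rho)$ is at most $C\rho$. For $x,x'\in K$, take $\rho=|x-x'|$ and average over $B(x,\rho)\cap B(x',\rho)$ to obtain $|u(x)-u(x')|\le C|x-x'|$.

Extend $u|_K$ to a map $w_0:U\to\R^m$ with $\mathrm{Lip}(w_0)\le C$. Its graph lies within $Cr\le C\eps^2$ of a point of $\pi^{-1}(U)$. So $w(x):=R(x,w_0(x))$ is a well-defined section, with $\mathrm{Lip}(w)\le C$ and $w=u$ on $K$. By Lemma \ref{lem:carrier}, $T_K=(G_w)_K$ and
\[
\int_K|\tau(Dw)-P|^2\le e_P(K)\le\eps^2r^n .
\]
Hence some point $b\in K$ of differentiability has $|\tau(Dw(b))-P|^2\le C\eps^2$. Since $\tau$ is bi-Lipschitz on bounded sets, $\int_K|Dw-Dw(b)|^2\le C\eps^2r^n$. On the bad set $U\setminus K$ the integrand is at most $C$, and the last estimate follows.
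\end{proof}

\section{Comparison currents}

The next lemma is the only place where the minimality of $T$ is used.

\begin{lem}\label{lem:compare}
For each $\lambda>0$ there is a $\delta>0$ with the following property. Let $U=B(x_0,r)\subset\Omega$ have $\mu(U)\le\delta$. Let $v$ be a Lipschitz section over $U$ for which $Z:=\partial(T_U-G_v)$ is integral, with $\M(Z)\le\delta r^{n-1}$. Then, for every unit $n$-vector $P$,
\[
e_P(U)\le\int_Uf_P(Dv)+\lambda r\,\M(Z).
\]
\end{lem}

\begin{proof}
The cycle $Z$ is supported in the wall $\Sigma:=\pi^{-1}(\partial U)\subset B$. Since $|U|\le\mu(U)$, the radius $r$ is small when $\delta$ is. Then
\[
\sigma(x,y):=(x^*,R(x^*,y)),\qquad x^*:=x_0+r\,\frac{x-x_0}{|x-x_0|},
\]
is a smooth retraction of the $r/2$-neighborhood of $\Sigma$ onto $\Sigma$, with derivative bounded independently of $x_0$ and $r$. Fill $Z$ in that neighborhood, using a sufficiently small number in place of $\lambda$, and push the filling forward by $\sigma$. For small $\delta$ this gives an integral current $W$ in $\Sigma$ with
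\[
\partial W=Z,\qquad 4\M(W)\le\lambda r\,\M(Z).
\]
Because $\partial U$ has dimension $n-1$, the form $\pi^*dV$ vanishes on $\Sigma$. So $W$ contributes nothing to conditions (2) and (3) of Definition \ref{def:section}, and the cycle
\[
T':=T-T_U+G_v+W
\]
is a rectifiable section.

We claim that
\begin{equation}\label{eq:min}
\M(T_U)\le\M(G_v)+\M(W).
\end{equation}
Otherwise $\M(T')<\M(T)$ and $\M(T'-T)\le2\mu(U)\le2\delta$. If $2\delta\le\delta_0$, then $T'$ is homologous to $T$ by \eqref{eq:small}, contrary to minimality.

The constant form $\omega:=\langle P,\cdot\,\rangle$ is exact in $\R^{n+m}$ and has comass at most one. It vanishes on the cycle $T'-T$, so $T_U(\omega)\ge G_v(\omega)-\M(W)$. Together with \eqref{eq:min}, this gives
\[
e_P(U)=2\M(T_U)-2T_U(\omega)\le2\M(G_v)-2G_v(\omega)+4\M(W)=\int_Uf_P(Dv)+4\M(W).\qedhere
\]
\end{proof}

\section{Iterative inequality}

\begin{prop}\label{prop:decay}
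There are $\theta\in(0,1/16]$ and $\eps_0>0$ such that every admissible ball $B(x,r)$ with $E(x,r)\le\eps_0^2$ satisfies
\[
E(x,\theta r)\le\tfrac14E(x,r).
\]
\end{prop}

\begin{proof}
Let $B(x_j,r_j)$ be any admissible balls with $\eps_j^2:=E(x_j,r_j)\to0$. We show that, along a subsequence,
\begin{equation}\label{eq:goal}
\limsup_j\,\eps_j^{-2}E(x_j,\theta r_j)\le\theta+C\theta^2\qquad(0<\theta\le1/16),
\end{equation}
with $C$ independent of $\theta$ and of the sequence. This suffices: fix $\theta$ with $\theta+C\theta^2<1/4$. If no $\eps_0$ worked for this $\theta$, a sequence of counterexamples would violate \eqref{eq:goal}.

\medskip\noindent\emph{Step 1: The blow-up.}
Apply Lemma \ref{lem:lip} to each ball, then translate and dilate $\R^{n+m}$ so that $B(x_j,r_j/4)$ becomes $B_1$. Denote the rescaled objects by $T_j$, $\mu_j$, $R_j$, $w_j$, $K_j$, $b_j$. Set
\[
A_j:=Dw_j(b_j),\qquad P_j:=\tau(A_j),\qquad f_j:=f_{P_j},
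\]
and let $e_j$ be the measure $e_{P_j}$ formed with $T_j$. Define $h_j$ by
\[
w_j(x)=c_j+A_jx+\eps_jh_j(x),\qquad c_j\in\R^m,\quad\int_{B_1}h_j=0 .
\]
Lemma \ref{lem:lip} gives $|A_j|+\mathrm{Lip}(\eps_jh_j)\le C$ and
\begin{equation}\label{eq:bounds}
\int_{B_1}|Dh_j|^2\le C,\qquad \mu_j(B_1\setminus K_j)\le C\eps_j^2,\qquad
\M\big((T_j)_{B_1}-G_{w_j}\big)\le C\eps_j^2 ,
\end{equation}
the last because the two currents agree over $K_j$. Let $z_j:=(b_j,w_j(b_j))$, and let $\Pi_j$ be the orthogonal projection $D_yR_j(z_j)$. After passing to a subsequence, we may assume that
\begin{itemize}
\item $A_j\to A$, and $\Pi_j\to\Pi$, the orthogonal projection onto a subspace $\V\subset\R^m$;
\item $h_j\to h$ weakly in $W^{1,2}(B_1)$ and strongly in $L^2(B_1)$;
\item the measures $|Dh_j|^2dx$ converge weakly to a finite measure $\nu$ on $\overline{B_1}$.
\end{itemize}
The maps $\eps_jh_j$ are uniformly Lipschitz and tend to $0$ in $L^2$, so they tend to $0$ uniformly. Fix $s\in(1/2,1)$ with $\nu(\partial B_s)=0$.

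The quadratic form $Q(X):=|\Lambda(A)|\,|D\tau(A)X|^2$ satisfies $C^{-1}|X|^2\le Q(X)\le C|X|^2$. By Taylor's formula for $\tau$,
\begin{equation}\label{eq:taylor}
f_j(A_j+X)=(1+o(1))\,Q(X)\qquad\text{as }j\to\infty\text{ and }X\to0 .
\end{equation}

The second derivatives of $R_j$ are bounded by $Cr_j\le C\eps_j^2$. Differentiating $w_j=R_j(x,w_j)$ at $b_j$ gives $A_j=D_xR_j(z_j)+\Pi_jA_j$. So, for large $j$ and any Lipschitz $\phi:B_1\to\R^m$ with $|\phi|+|D\phi|\le C$, the chain rule gives
\begin{equation}\label{eq:chain}
D\big[R_j(x,w_j+\phi)\big]=A_j+\Pi_j(\eps_jDh_j+D\phi)+O(\eps_j^2).
\end{equation}
For $\phi=0$ this says that $Dh_j=\Pi_jDh_j+O(\eps_j)$. Thus $Dh=\Pi Dh$, and since $h$ has mean zero, it takes values in $\V$.

\medskip\noindent\emph{Step 2: The comparison.}
We claim that every $\psi\in W^{1,2}(B_1;\V)$ with $\psi=h$ outside $B_s$ satisfies
\begin{equation}\label{eq:upper}
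\limsup_j\,\eps_j^{-2}e_j(B_s)\le\int_{B_s}Q(D\psi).
\end{equation}

To begin, let $\psi:\overline{B_1}\to\V$ be an arbitrary smooth map. Take $s<t'<t<1$ and $\eta\in C_c^\infty(B_{t'})$, with $0\le\eta\le1$ and $\eta=1$ on $B_s$. Consider the sections
\[
v_j:=R_j(x,w_j+\phi_j),\qquad \phi_j:=\eps_j\eta\,(\psi-h_j).
\]
Since $\eps_jh_j\to0$ uniformly, we have $|\phi_j|+|D\phi_j|\le C$ for large $j$, with $C$ independent of $\psi$ and $\eta$. Hence $|Dv_j|\le C$, and so $f_j(Dv_j)\le C|Dv_j-A_j|^2$. By \eqref{eq:chain},
\begin{equation}\label{eq:Dv}
Dv_j=A_j+\eps_j\Pi_j\big(\eta D\psi+(1-\eta)Dh_j+(\psi-h_j)\otimes D\eta\big)+O(\eps_j^2).
\end{equation}

By slicing and \eqref{eq:bounds}, there are radii $\rho_j\in(t',t)$ for which
\[
Z_j:=\partial\big((T_j-G_{w_j})_{B_{\rho_j}}\big)
\]
is integral, with $\M(Z_j)\le C\eps_j^2/(t-t')$. Replacing $w_j$ by $v_j$ does not change $Z_j$, because these sections agree near $\partial B_{\rho_j}$. In the original scale, $\mu(B(x_j,r_j))\le Cr_j^n\to0$ by \eqref{eq:mass}. The other hypothesis of Lemma \ref{lem:compare}, and its conclusion, are invariant under dilation. So for every $\lambda>0$ that lemma applies to $v_j$ over $B_{\rho_j}$ once $j$ is large, and it yields
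\[
e_j(B_s)\le e_j(B_{\rho_j})\le\int_{B_t}f_j(Dv_j)+o(\eps_j^2).
\]
On $B_s$, \eqref{eq:taylor} and \eqref{eq:Dv} show that $\eps_j^{-2}f_j(Dv_j)\to Q(D\psi)$ uniformly. On $B_t\setminus B_s$ we use $f_j(Dv_j)\le C|Dv_j-A_j|^2$ and \eqref{eq:Dv}. The result is
\[
\limsup_j\,\eps_j^{-2}e_j(B_s)\le\int_{B_s}Q(D\psi)+C\nu(\overline{B_t}\setminus B_s)
+C\int_{B_t\setminus B_s}\big(|D\psi|^2+|D\eta|^2|\psi-h|^2\big).
\]
The right side is continuous in $\psi$ for the $W^{1,2}$ norm, so the inequality holds for all $\psi\in W^{1,2}(B_1;\V)$. If $\psi=h$ outside $B_s$, the term containing $D\eta$ vanishes. Letting $t\downarrow s$ then proves \eqref{eq:upper}.

\medskip\noindent\emph{Step 3: Strong convergence.}
Set
\[
H_j:=\{x\in K_j:|Dh_j(x)|^2\le1/\eps_j\},\qquad X_j:=1_{H_j}Dh_j .
\]
On $K_j$ we have $\mu_j=|\Lambda(Dw_j)|\,dx\le C\,dx$. So \eqref{eq:bounds} and Chebyshev's inequality give
\begin{equation}\label{eq:H}
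|B_1\setminus H_j|\le\mu_j(B_1\setminus H_j)\le C\eps_j .
\end{equation}
It follows that $X_j\to Dh$ weakly in $L^2$. On $H_j$ we have $|\eps_jDh_j|\le\sqrt{\eps_j}$, so \eqref{eq:taylor} applies there. Using it, and then weak convergence,
\[
\eps_j^{-2}e_j(B_s\cap H_j)=\int_{B_s}Q(X_j)+o(1)=\int_{B_s}Q(Dh)+\int_{B_s}Q(X_j-Dh)+o(1).
\]
Thus \eqref{eq:upper} becomes
\begin{equation}\label{eq:key}
\int_{B_s}Q(Dh)+\limsup_j\left[\int_{B_s}Q(X_j-Dh)+\eps_j^{-2}e_j(B_s\setminus H_j)\right]\le\int_{B_s}Q(D\psi).
\end{equation}
The bracket is nonnegative, so $h$ minimizes $\int_{B_s}Q(Dh)$ among $\V$-valued maps with its boundary values. By the linear estimate, $|Dh(0)|\le C$ and $|D^2h|\le C$ on $B_{1/4}$. Taking $\psi=h$ in \eqref{eq:key}, we also obtain
\begin{equation}\label{eq:strong}
X_j\to Dh\ \text{ strongly in }L^2(B_s),\qquad e_j(B_s\setminus H_j)=o(\eps_j^2).
\end{equation}

\medskip\noindent\emph{Step 4: Tilting the plane.}
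Set $P_j':=\tau(A_j+\eps_jDh(0))$. Over $H_j$ we have $|\vec T_j-P_j'|\le C\eps_j|X_j-Dh(0)|$. Elsewhere we use $|\vec T_j-P_j'|^2\le2|\vec T_j-P_j|^2+C\eps_j^2$. Since $4\theta\le1/4$, \eqref{eq:H} and \eqref{eq:strong} give
\[
\limsup_j\,\eps_j^{-2}\int_{\pi^{-1}(B_{4\theta})}|\vec T_j-P_j'|^2\,d\|T_j\|
\le C\int_{B_{4\theta}}|Dh-Dh(0)|^2\le C\theta^{n+2}.
\]
The ball $B_{4\theta}$ is the image of $B(x_j,\theta r_j)$, and $\theta r_j\le\theta\eps_j^2$. Dividing by $(4\theta)^n$ therefore proves \eqref{eq:goal}.
\end{proof}

It remains to iterate this inequality. The decay itself will exclude vertical pieces of $T$, however far they extend along the fibers.

\begin{prop}\label{prop:regular}
Almost every $x_0\in\Omega$ has a neighborhood $U$ for which $T_U$ is the graph of a $C^1$ section.
\end{prop}

\begin{proof}
Let $x_0$ satisfy Lemma \ref{lem:carrier}(3). Set $\kappa:=J(\xi(x_0))/3$, and take the corresponding $\theta$ and $\eps_0$ from Proposition \ref{prop:decay}.

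For any ball $B(x,\rho)\subset\Omega$, write $P=P(x,\rho)$ and $P'=P(x,\theta\rho)$. Since $\mu$ dominates Lebesgue measure and $P'$ is optimal for $B(x,\theta\rho)$,
\[
|B(x,\theta\rho)|\,|P-P'|^2\le2e_P(B(x,\theta\rho))+2e_{P'}(B(x,\theta\rho))\le4e_P(B(x,\rho)).
\]
Hence, with $C_1$ depending only on $n$ and $\theta$,
\begin{equation}\label{eq:tilt}
|P(x,\theta\rho)-P(x,\rho)|\le C_1\sqrt{E(x,\rho)} .
\end{equation}

Fix $\eps\in(0,\eps_0]$ with $2C_1\eps\le\kappa$. Choose $r$ such that $\overline{B(x_0,r)}\subset\Omega$, $\mu(\partial B(x_0,r))=0$, and the inequalities
\[
E(x,r)<\eps^2,\qquad J(P(x,r))>2\kappa
\]
hold at $x=x_0$. Both $\mu(B(x,r))$ and $\vec\mu(B(x,r))$ are continuous in $x$ at $x_0$, so these inequalities hold for all $x$ in a ball $U$ about $x_0$.

Set $r_k:=\theta^kr$ and $P_k(x):=P(x,r_k)$. We claim that, for all $x\in U$ and $k\ge0$,
\begin{equation}\label{eq:iterate}
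E(x,r_k)\le4^{-k}\eps^2,\qquad J(P_k(x))\ge\kappa .
\end{equation}
Suppose this holds up to $k$. Proposition \ref{prop:decay} gives the first inequality for $k+1$. By \eqref{eq:tilt}, $|P_{k+1}-P_0|\le C_1\eps\sum_{i\ge0}2^{-i}\le\kappa$, which gives the second. It also follows from \eqref{eq:tilt} that $P_k$ converges uniformly on $U$ to a limit $P_\infty$, with $J(P_\infty)\ge\kappa$.

By \eqref{eq:mass} and \eqref{eq:iterate}, $\mu(B(x,r_k))\le Cr_k^n$ for all $x\in U$. So, for $0\le\phi\in C_c(U)$,
\[
\int\phi\,d\mu=\lim_k\int\phi(x)\,\frac{\mu(B(x,r_k))}{|B(x,r_k)|}\,dx\le C\int\phi\,dx .
\]
Thus $|Du|\le\mu\le C\,dx$ on $U$. Consequently $u$ agrees almost everywhere on $U$ with a Lipschitz map $w$, which is a section by continuity. By Lemma \ref{lem:carrier}(2), $T$ and $G_w$ coincide over a subset of $U$ of full measure. Neither has any mass over the remaining null set, so $T_U=G_w$.

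In particular, $\vec\mu=\Lambda(Dw)\,dx$ on $U$. On any compact subset of $U$ the maps $P_k$ are therefore continuous for large $k$, and so $P_\infty$ is continuous. By Lebesgue's theorem, $P_\infty=\tau(Dw)$ almost everywhere. Applying the left inverse of $\tau$, we see that $Dw$ agrees almost everywhere with a continuous map. Hence $w$ is $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Minimizers exist by Proposition \ref{prop:exist}. Given any minimizer $T$, let $U$ be the union of all open subsets of $M$ over which $T$ is the graph of a $C^1$ section. These sections are determined by $\Supp T$, so they agree on overlaps and define one $C^1$ section over $U$, whose graph is $T_U$. By Proposition \ref{prop:regular}, applied in finitely many charts, $M\setminus U$ has measure zero. In particular, the open set $U$ is dense.
\end{proof}

\end{document}
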